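\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}

\title{On a short proof of optimal regularity\\ for the hysteresis-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apushkinskaya and Uraltseva showed that strong solutions of the heat equation with a relay on the right-hand side have bounded derivatives $\partial_tu$ and $D^2u$ away from the vertical part of the free boundary.

We prove their theorem by two applications of the maximum principle, with no monotonicity formula, no blow-up and no regularity theory for the free boundary. The resulting bounds are independent of the thresholds, and the bound for $\partial_tu$ holds up to the vertical part.
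\end{abstract}

\section{Introduction.}

This paper is concerned with the equation
\begin{equation}\label{eq}
H[u]:=\Delta u-\partial_tu=h[u]\quad\text{in}\quad Q=\mathcal U\times\,]0,T],
\end{equation}
where $\mathcal U\subset\mathbb R^n$ is a domain and $h$ is the relay with thresholds $\alpha<\beta$.

The relay acts on $u\in C(\overline Q)$ separately at each $x$. Its initial state $h[u](x,0)\in\{\pm1\}$ is given; it equals $-1$ if $u(x,0)\leqslant\alpha$ and $1$ if $u(x,0)\geqslant\beta$. For $(x,t)\in Q$, let $\hat t$ be the last moment in $]0,t]$ at which $u(x,\cdot)$ lies outside $]\alpha,\beta[$. Then
$$
h[u](x,t)=
\begin{cases}
-1, & \text{if } u(x,\hat t)\leqslant\alpha,\\
1, & \text{if } u(x,\hat t)\geqslant\beta,\\
h[u](x,0), & \text{if there is no such moment.}
\end{cases}
$$
A \emph{strong solution} is a function $u\in W^{2,1}_q(Q)$, $q>n+2$, for which (\ref{eq}) holds almost everywhere. Throughout, $M$ is a number such that
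\begin{equation}\label{M}
|u|\leqslant M\quad\text{in}\quad Q.
\end{equation}

Such equations go back to a model of bacterial growth \cite{HJ80}; the general theory of hysteresis is presented in \cite{KP89} and \cite{V94}. Weak solutions were constructed in \cite{Al85} and \cite{V86}. For existence and uniqueness of transversal strong solutions in one space variable, see \cite{GST13} and \cite{GT12}.

The optimal regularity of strong solutions, in any dimension and without transversality, is due to Apushkinskaya and Uraltseva \cite{AU15}. They bounded $\partial_tu$ and $D^2u$ away from the vertical part $\Gamma_v$ of the free boundary. Their proof divides the rest of the free boundary in two. Where $Du\neq0$, the von Mises transformation gives continuity of $\partial_tu$. Where $Du=0$, quadratic growth is obtained from a blow-up, a Liouville theorem and Caffarelli's monotonicity formula \cite{CS05}. The two cases are then joined by energy estimates and a second use of that formula. The surveys \cite{AU14} and \cite{CGT15} describe the same argument, and we know of no other.

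Our proof replaces this scheme by two observations. First, a difference quotient of $u$ in time is negative at the moment when the relay switches down, and it changes only by a bounded amount during one time step. Hence it is sub-caloric above a fixed level, and this bounds $\partial_tu$. Second, if $w_+$ and $w_-$ are sub-caloric, then the geometric mean $\sqrt{w_+(x,t)\,w_-(y,t)}$ obeys a maximum principle in the variables $(x,y,t)$. For $w=D_eu$ this bounds $D^2u$. The only estimates we quote are two textbook facts about the linear heat equation, both needed in \cite{AU15} as well.

Several ingredients are borrowed. Difference quotients in time give one-sided bounds for $\partial_tu$ in \cite[Lemma~3.1]{AU15}. The sub-caloricity of $(D_eu)_\pm$ is \cite[Lemma~4.2]{AU15}; we give a shorter proof of the form we need. The use of directions $e$ orthogonal to $Du$ follows \cite[Lemma~6.2]{AU15} and goes back to \cite{Ur01} and \cite{Sh03}. Doubling the variables with a concave function of $|x-y|$ is the method of Ishii and Lions \cite{IL90}, and the operator in Section~5 is that of the reflection coupling \cite{LR86}. In \cite{ATU18} the Ishii--Lions method, applied to the usual difference $u(x)-u(y)$, substitutes for a monotonicity formula in a two-phase problem for the infinity Laplacian. We have not found its application to the geometric mean in the literature.

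Section~2 fixes the notation and states the main result, Theorem~\ref{main}. Section~3 bounds $\partial_tu$. The sign of $H[D_eu]$ is determined in Section~4, and the two-point estimate is proved in Section~5. Section~6 combines these to bound $D^2u$. The two linear facts are recorded in Section~7.

\section{Notation and Preliminaries.}

Points of $\mathbb R^{n+1}$ are written $z=(x,t)$. We put
$$
Q_r^-(z^0)=B_r(x^0)\times\,]t^0-r^2,t^0[
$$
and drop the center when it is the origin. The symbol $\partial'$ denotes the parabolic boundary, and
$$
\mathrm{dist}_p(z,\mathcal D)=\sup\{r>0:\ Q_r^-(z)\cap\mathcal D=\emptyset\}.
$$
Further, $D$ is the spatial gradient, $D_e$ is the derivative along a unit vector $e\in\mathbb R^n$, $w_\pm=\max\{\pm w,0\}$, and $\|\cdot\|_{p,\mathcal D}$ is the norm of $L^p(\mathcal D)$. The backward difference quotient in time is
$$
v^{(\tau)}(x,t)=\frac{v(x,t)-v(x,t-\tau)}{\tau}.
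$$
A function $w$ is sub-caloric (super-caloric) in an open set if $H[w]\geqslant0$ (respectively, $H[w]\leqslant0$) there in the sense of distributions. Constants $C$ and $c$ depend on $n$ alone.

We write $h$ for $h[u]$. Two properties of the relay are immediate from its definition.
\begin{itemize}
\item[(h1)] $h=-1$ where $u\leqslant\alpha$, and $h=1$ where $u\geqslant\beta$.
\item[(h2)] Let $t_1<t_2$. If $h(x,t_1)>h(x,t_2)$, then $u(x,s)\leqslant\alpha$ for some $s\in\,]t_1,t_2]$. If $h(x,t_1)<h(x,t_2)$, then $u(x,s)\geqslant\beta$ for some $s\in\,]t_1,t_2]$.
\end{itemize}

The free boundary $\Gamma=\partial\{h=1\}\cap\partial\{h=-1\}$ consists, within $Q$, of the points near which $h$ is not constant. In particular, $u$ is smooth near every point of $Q\setminus\Gamma$. As in \cite{CGT15}, we set
$$
\Gamma_v=\Gamma\setminus\bigl(\{u=\alpha\}\cup\{u=\beta\}\bigr).
$$
The vertical part considered in \cite{AU15} contains this set, since together with $\Gamma\cap\{u=\alpha\}$ and $\Gamma\cap\{u=\beta\}$ it covers $\Gamma$. The following statement therefore includes \cite[Theorem~2.3]{AU15}, which bounds $|\partial_tu(z)|+|D^2u(z)|$ in terms of $\rho_0$, $\epsilon$, $M$ and $\beta-\alpha$.

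\begin{thm}\label{main}
Suppose that $u$ is a strong solution of (\ref{eq}) satisfying (\ref{M}). For $z\in Q\setminus\Gamma$ put $\rho_0=\mathrm{dist}_p(z,\Gamma_v)$ and $\epsilon=\mathrm{dist}_p(z,\partial'Q)$. Then
$$
|\partial_tu(z)|\leqslant C\Bigl(1+\frac M{\epsilon^2}\Bigr),\qquad
|D^2u(z)|\leqslant C\Bigl(1+\frac M{\epsilon^2}\Bigr)\Bigl(1+\frac\epsilon{\rho_0}\Bigr).
$$
\end{thm}

\begin{proof}
Let $z=(x^0,t^0)$ and $R=\epsilon/5$. The function $R^{-2}u(x^0+Rx,t^0+R^2t)$ solves the same equation with thresholds $\alpha/R^2$ and $\beta/R^2$. This scaling preserves $\partial_tu$ and $D^2u$, and it turns $M$ and $\rho_0$ into $M/R^2$ and $\rho_0/R$. We may thus assume that
\begin{equation}\label{norm}
z=0\notin\Gamma,\qquad \overline{Q_4^-}\subset Q.
\end{equation}
The two bounds are then given by Lemmas~\ref{time} and~\ref{space}.
\end{proof}

\begin{remark}
For $n=1$ the equation and the first bound control $D^2u$ independently of $\rho_0$. This was announced in \cite{AU14} for transversal solutions with finitely many vertical segments. For $n\geqslant2$ the dependence on $\rho_0$ cannot be dropped, as a classical example shows. Extend
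$$
u=\pi^{-1}\,\mathrm{Im}(\zeta^2\log\zeta)+x_2^2/2,\qquad \zeta=x_1+ix_2,
$$
oddly in $x_1$ and $x_2$ from the first quadrant. Then $\Delta u=\mathrm{sign}(x_1x_2)$, so $u$ is a stationary strong solution in $B_1$ if $\alpha<u<\beta$ there and $h(x,0)=\mathrm{sign}(x_1x_2)$ off the axes. However, $D_1D_2u=(2\log|\zeta|+3)/\pi$ is unbounded.
\end{remark}

In Sections 3 and 6 we assume (\ref{norm}).

\section{Estimates of $\partial_tu$}

The first lemma is the classical Zygmund-type estimate for functions with bounded $H[u]$.

\begin{lemma}\label{zygmund}
There is a constant $K=C(1+M)$ such that
$$
|u^{(\tau)}(x,t)-u^{(\tau)}(x,t-\sigma)|\leqslant K
$$
whenever $(x,t)\in Q_1^-$, $0<\tau\leqslant1$ and $0\leqslant\sigma\leqslant\tau$.
\end{lemma}

\begin{proof}
Take a smooth function $\xi$ equal to $1$ in $Q_2^-$ and to $0$ near $\partial'Q_3^-$. Put $f=-H[\xi u]$ in $Q_3^-$ and $f=0$ elsewhere. By Fact~\ref{linear}, $|f|\leqslant C(1+M)$. By Duhamel's formula, $u=G*f$ in $Q_2^-$, where $G$ is the heat kernel, extended by zero for $t\leqslant0$. The difference to be estimated therefore equals $(g*f)(x,t)$, where
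$$
g(x,t)=G^{(\tau)}(x,t)-G^{(\tau)}(x,t-\sigma).
$$

The kernel $g$ vanishes for $t\leqslant0$, and $\|g(\cdot,t)\|_{1,\mathbb R^n}\leqslant4/\tau$ for all $t$. For $t>3\tau$ we write
$$
g(x,t)=\frac1\tau\int_0^\tau\!\!\int_0^\sigma\partial_t^2G(x,t-s-s')\,ds\,ds'
$$
and use the identity $\|\partial_t^2G(\cdot,t)\|_{1,\mathbb R^n}=ct^{-2}$, which follows by scaling. Hence
$$
\|g\|_{1,\mathbb R^{n+1}}\leqslant12+\int_{3\tau}^\infty\frac{c\sigma\,dt}{(t-2\tau)^2}\leqslant12+c.\qedhere
$$
\end{proof}

\begin{lemma}\label{time}
We have $|\partial_tu|\leqslant C(1+M)$ a.e. in $Q_{1/2}^-$, and also at the origin.
\end{lemma}

\begin{proof}
Let $\tau\leqslant1$ be so small that, in $Q_2^-$, the oscillation of $u(x,\cdot)$ over any interval of length $2\tau$ is less than $\beta-\alpha$. We claim that for $(x,t)\in Q_1^-$
\begin{equation}\label{claim}
h(x,t)<h(x,t-\tau)\quad\Longrightarrow\quad u^{(\tau)}(x,t)\leqslant K.
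\end{equation}

Indeed, (h2) gives $s\in\,]t-\tau,t]$ with $u(x,s)\leqslant\alpha$. Then $u(x,\cdot)<\beta$ on $[t-2\tau,t]$, so $h(x,\cdot)$ is nonincreasing on this interval, again by (h2). Thus $h(x,s-\tau)\geqslant h(x,t-\tau)=1$, and (h1) yields
$$
u(x,s-\tau)>\alpha\geqslant u(x,s).
$$
So $u^{(\tau)}(x,s)<0$, and Lemma~\ref{zygmund} with $\sigma=t-s$ proves (\ref{claim}).

By (\ref{claim}), $H[u^{(\tau)}]=h^{(\tau)}\geqslant0$ a.e. in $Q_1^-\cap\{u^{(\tau)}>K\}$. Facts~\ref{local} and~\ref{linear} now give
$$
\sup_{Q_{1/2}^-}u^{(\tau)}\leqslant K+C\|u^{(\tau)}\|_{2,Q_1^-}
\leqslant K+C\|\partial_tu\|_{2,Q_2^-}\leqslant C(1+M).
$$
Letting $\tau\to0$, we bound $\partial_tu$ from above. The lower bound follows because the equation, (h1) and (h2) are invariant under the substitution $(u,h,\alpha,\beta)\mapsto(-u,-h,-\beta,-\alpha)$. Finally, $\partial_tu$ is continuous at the origin.
\end{proof}

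\section{Sub-Caloricity of $D_eu$}

\begin{lemma}\label{sub}
Let $\mathcal D\subset Q$ be an open set disjoint from $\Gamma_v$. For every direction $e$, the function $D_eu$ is sub-caloric in $\mathcal D\cap\{D_eu>0\}$ and super-caloric in $\mathcal D\cap\{D_eu<0\}$.
\end{lemma}

\begin{proof}
The set $\mathcal D\cap\{D_eu>0\}$ is open, since $Du$ is continuous. Consider a segment in this set with direction $(e,0)$. Along it $u$ increases, so the segment splits into three consecutive, possibly empty, intervals on which
$$
u\leqslant\alpha,\qquad\alpha<u<\beta,\qquad u\geqslant\beta.
$$
By (h1), $h=-1$ on the first and $h=1$ on the third. The second does not meet $\Gamma$, so $h$ is constant on it. Thus $h$ is nondecreasing along every such segment, and $H[D_eu]=D_eh\geqslant0$ in the sense of distributions. Replacing $e$ by $-e$ gives the other assertion.
\end{proof}

\section{Two-Point Estimate}

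The next lemma takes the place of the monotonicity formula.

\begin{lemma}\label{two}
Let $w\in C(\overline{Q_2^-})$ and $|w|\leqslant1$. Suppose that $w$ is sub-caloric in $Q_2^-\cap\{w>0\}$ and super-caloric in $Q_2^-\cap\{w<0\}$. Then, with $L=2n+5$,
$$
\sqrt{w_+(x,0)\,w_-(y,0)}\leqslant L|x-y|+|x|^2+|y|^2\qquad\text{for all}\quad x,y\in B_1.
$$
\end{lemma}

\begin{proof}
Put $\varphi(r)=r-r^2/4$, so that $0\leqslant\varphi(r)\leqslant r$ on $[0,2]$, and let
$$
\Psi(x,y,t)=L\varphi(|x-y|)+|x|^2+|y|^2-t.
$$
If the lemma fails, then
$$
m:=\max_{\overline B_1\times\overline B_1\times[-1,0]}
\Bigl(\sqrt{w_+(x,t)\,w_-(y,t)}-\Psi(x,y,t)\Bigr)>0.
$$

\emph{1. Smoothing.} Let $w_j$ be the convolution of $w$ with a nonnegative mollifier supported in $B_{1/j}\times\,]0,1/j[$, so that only past values are averaged. Then $|w_j|\leqslant1$ and $w_j\to w$ uniformly in $\overline{Q_1^-}$. Hence the corresponding maxima $m_j$ tend to $m$. At a point $(x,y,t)$ where $m_j$ is attained, we have $w_j(x,t)\geqslant m_j^2$ and $w_j(y,t)\leqslant-m_j^2$. By the uniform continuity of $w$, for large $j$ the first of these averages is taken inside $\{w>0\}$ and the second inside $\{w<0\}$. Fix such a $j$ and set
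$$
a=w_j(x,t),\qquad b=-w_j(y,t),\qquad F=\Psi+m_j,
$$
regarded as functions of $(x,y,t)$. At the maximum point,
\begin{equation}\label{ab}
a>0,\quad b>0,\quad ab=F^2,\quad \Delta_xa-\partial_ta\geqslant0,\quad\Delta_yb-\partial_tb\geqslant0,
\end{equation}
and $ab-F^2$ has a local maximum there. Since $a$ and $b$ are both positive, $x\neq y$, so $F$ is smooth near this point. Moreover,
\begin{equation}\label{inside}
|x|^2+|y|^2-t<F\leqslant1,
\end{equation}
so $x,y\in B_1$ and $t>-1$.

\emph{2. The maximum principle.} Rotate the coordinates so that, at the maximum point, $x-y$ is parallel to the first axis. Introduce the constant-coefficient operators
$$
X_i=\partial_{x_i},\qquad Y_1=-\partial_{y_1},\qquad Y_i=\partial_{y_i}\ \ (i\geqslant2),\qquad
\mathcal L=\sum_{i=1}^n(X_i+Y_i)^2-\partial_t.
$$
All that follows is evaluated at the maximum point. The first-order conditions read $b\,X_ia=2F\,X_iF$ and $a\,Y_ib=2F\,Y_iF$. Multiplying them and using $ab=F^2$, we get $X_ia\,Y_ib=4X_iF\,Y_iF$. Hence, by (\ref{ab}),
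\begin{align*}
\mathcal L(ab)&=b\,(\Delta_xa-\partial_ta)+a\,(\Delta_yb-\partial_tb)+2\sum_iX_ia\,Y_ib
\geqslant8\sum_iX_iF\,Y_iF,\\
\mathcal L(F^2)&=2F\,\mathcal LF+2\sum_i(X_iF+Y_iF)^2.
\end{align*}
At a maximum we have $\mathcal L(ab-F^2)\leqslant0$; this includes the case $t=0$, where $\partial_t(ab-F^2)\geqslant0$. Therefore
\begin{equation}\label{key}
F\,\mathcal LF\geqslant-\sum_i(X_iF-Y_iF)^2.
\end{equation}

\emph{3. The contradiction.} By the choice of coordinates, $(X_i-Y_i)|x-y|=0$ for every $i$. Thus $X_iF-Y_iF=2(x_i\pm y_i)$, and (\ref{inside}) gives
$$
\sum_i(X_iF-Y_iF)^2\leqslant8\bigl(|x|^2+|y|^2\bigr)\leqslant8F.
$$
So (\ref{key}) implies $\mathcal LF\geqslant-8$. On the other hand, $|x-y|$ changes linearly with speed $2$ along $X_1+Y_1$ and is constant along $X_i+Y_i$ for $i\geqslant2$. Consequently,
$$
\mathcal LF=4L\varphi''+4n+1=-2L+4n+1=-9,
$$
which is a contradiction.
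\end{proof}

\section{Estimates of $D^2u$ beyond $\Gamma_v$}

\begin{lemma}\label{space}
Let $\rho=\min\{\rho_0,1\}$. Then $|D^2u(0)|\leqslant C(1+M)/\rho$.
\end{lemma}

\begin{proof}
Let $N=C(1+M)$ be the bound for $|Du|$ from Fact~\ref{linear}, and let $e$ be a direction with $D_eu(0)=0$. Since $Q_\rho^-\cap\Gamma_v=\emptyset$, Lemma~\ref{sub} shows that
$$
w(x,t)=N^{-1}(D_eu)\bigl(\rho x/2,\ \rho^2t/4\bigr)
$$
satisfies the hypotheses of Lemma~\ref{two}. It vanishes at the origin and is differentiable there, because $0\notin\Gamma$. Put $p=Dw(0)$ and apply Lemma~\ref{two} with $x=sp$ and $y=-sp$. As $s\downarrow0$, we obtain
$$
s|p|^2\leqslant2Ls|p|+o(s).
$$
Thus $|p|\leqslant2L$, that is,
\begin{equation}\label{tangential}
|D(D_eu)(0)|\leqslant4LN/\rho.
\end{equation}

Now choose coordinates in which $D_iu(0)=0$ for $i<n$. Then (\ref{tangential}) bounds every entry of $D^2u(0)$ except $D_nD_nu(0)$. This last entry is bounded by Lemma~\ref{time} and the equation
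$$
D_nD_nu=h+\partial_tu-\sum_{i<n}D_iD_iu.\qedhere
$$
\end{proof}

\section{Appendix}

Here are the two standard estimates for the heat operator that were used above. In both, $q>n+2$.

\begin{fact}\label{linear}
If $u\in W^{2,1}_q(Q_4^-)$, $|u|\leqslant M$ and $|H[u]|\leqslant1$ a.e., then $u$ and $Du$ are continuous in $\overline{Q_3^-}$, and
$$
\sup_{Q_3^-}|Du|+\|\partial_tu\|_{2,Q_3^-}\leqslant C(1+M).
$$
\end{fact}

\begin{proof}
Combine the interior $W^{2,1}_p$-estimate for $p=n+3$ with the embedding theorem; see \cite[Chapter~IV, \S10, and Chapter~II, Lemma~3.3]{LSU67}.
\end{proof}

\begin{fact}\label{local}
If $v\in W^{2,1}_q(Q_1^-)$, $k\geqslant0$ and $H[v]\geqslant0$ a.e. in $\{v>k\}$, then
$$
\sup_{Q_{1/2}^-}v\leqslant k+C\|v\|_{2,Q_1^-}.
$$
\end{fact}

\begin{proof}
For a smooth convex function $\theta$ vanishing on $]-\infty,k]$, we have
$$
H[\theta(v)]=\theta'(v)H[v]+\theta''(v)|Dv|^2\geqslant0.
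$$
Hence, by approximation, $(v-k)_+$ is sub-caloric. The claim is the local maximum estimate for this function; see \cite[Theorem~6.17]{Lie96}.
\end{proof}

\end{document}
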